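\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\dd}{\mathcal D}
\newcommand*{\bscr}{\mathscr B}
\newcommand*{\wscr}{\mathscr W}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\ogr}[1]{\boldsymbol B(#1)}
\DeclareMathOperator{\AlgLat}{AlgLat}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Concave operators: similarity and reflexivity]
{Similarity of concave operators to completely hyperexpansive
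operators, with an application to reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every concave Hilbert space operator is similar to a
completely hyperexpansive one, by a similarity whose condition number
is at most $2/\sqrt{4-\pi}$. Thus one operator inequality implies, up
to similarity, an infinite family of them, and every concave operator
is similar to a part of a Brownian-type operator with normal entry.
The proof provides a function model: every analytic concave operator
is similar to the shift on a Dirichlet space with an explicit
operator-valued superharmonic weight. We then settle the reflexivity
problem for these operators. If $T$ is concave, then $T\oplus T$ is
reflexive, and so is $T$ when it is analytic. However, there exists a
$2$-isometry which is not reflexive. This answers a question of Podder
and Pradhan in the negative.
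\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All Hilbert spaces below are complex and separable, and
$\ogr{\hh,\kk}$ is the space of bounded operators from $\hh$ to $\kk$.
For $T\in\ogr\hh:=\ogr{\hh,\hh}$ we put $\triangle_T=T^*T-I$ and
\[
\bscr_m(T)=\sum_{j=0}^m(-1)^j\binom mj T^{*j}T^j,\qquad m\ge0.
\]
The operator $T$ is \emph{expansive} if $\bscr_1(T)\le0$,
\emph{concave} if $\bscr_2(T)\le0$, a \emph{$2$-isometry} if
$\bscr_2(T)=0$, and \emph{completely hyperexpansive} if
$\bscr_m(T)\le0$ for every $m\ge1$. It is \emph{analytic} if
$\bigcap_nT^n\hh=\{0\}$. A \emph{part} of $T$ is its restriction to a
closed invariant subspace.

Concave operators, also called $2$-expansive or $2$-hyperexpansive,
appeared in Richter's work on the Dirichlet shift \cite{R88}. Complete
hyperexpansivity goes back to Aleman \cite{Al} and Athavale \cite{At}.
Concavity only asks that the increments of the sequences
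$\{\|T^nx\|^2\}_{n=0}^\infty$ decrease, while complete
hyperexpansivity asks that they form Hausdorff moment sequences. The
moment property underlies the known Dirichlet space models, namely
those of Richter \cite{R91} and Olofsson \cite{Ol} for analytic
$2$-isometries and that of Aleman \cite{Al} for cyclic analytic
completely hyperexpansive operators.

The gap between the two classes is wide. A concave operator $T$
induces a contraction $C$ by $C\triangle_T^{1/2}=\triangle_T^{1/2}T$.
Every contraction arises in this way, and $T$ is completely
hyperexpansive exactly when $C$ is subnormal (cf.\ \cite{BS}).
Nevertheless, the two classes behave alike. Luo and Rydhe \cite{LR}
have recently proved that cyclic analytic concave operators act on
complete Nevanlinna--Pick spaces, as Shimorin \cite{Sh02} had shown in
the completely hyperexpansive case. Earlier, Chavan, Jab{\l}o\'nski,
Jung and Stochel found that the gap disappears altogether in the
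following class.

\begin{dfn}[{\cite[Definition 1.1]{CJJS}}]
An operator $\big[\begin{smallmatrix}V&E\\0&Q\end{smallmatrix}\big]$
on a nontrivial orthogonal sum $\hh_1\oplus\hh_2$ is a
\emph{Brownian-type operator of class $\mathcal Q$} if $V$ is an
isometry, $V^*E=0$, and $Q$ commutes with $E^*E$ and with $Q^*Q$.
\end{dfn}

By \cite[Theorem 9.2 and Corollary 9.3]{CJJS}, such an operator is
concave if and only if it is completely hyperexpansive, and this
happens if and only if the Taylor spectrum $\sigma(|Q|,|E|)$ is
contained in
\[
\varGamma=\{(s,t)\colon 0\le s\le1,\ t\ge0,\ s^2+t^2\ge1\}.
\]
Our main result says that, up to similarity, this is the general
situation.

\begin{thm}\label{main}
For $T\in\ogr\hh$ the following conditions are equivalent{\em:}
\begin{enumerate}
\item[(i)] $T$ is similar to a concave operator,
\item[(ii)] $T$ is similar to a completely hyperexpansive operator,
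\item[(iii)] $T$ is similar to a part of an operator
$\big[\begin{smallmatrix}V&E\\0&Q\end{smallmatrix}\big]$ of class
$\mathcal Q$ such that $Q$ is normal and
$\sigma(|Q|,|E|)\subseteq\varGamma$.
\end{enumerate}
Moreover, if $T$ is concave, then there is an invertible
$S\in\ogr\hh$ such that $STS^{-1}$ is completely hyperexpansive and
\[
\|S\|\,\|S^{-1}\|\le\frac{2}{\sqrt{4-\pi}}<2.16.
\]
\end{thm}

For weighted shifts, the implication (i)$\Rightarrow$(ii) reduces to
the classical fact that a positive concave function on a half-line is
comparable with a Bernstein function. In general the comparable
sequences have to come from one Hilbert space norm. That norm cannot
be found by renorming $C$, because a contraction need not be similar
to a subnormal operator. We obtain it from an explicit Dirichlet
integral.

Let $dA$ be normalized area measure on the open unit disc $\dbb$.
Given a continuous function $\varOmega$ on $\dbb$ whose values are
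positive operators on $\ee$, let $\dd(\varOmega)$ be the space of all
$f$ in the Hardy space $H^2(\ee)$ for which
\[
\|f\|_\varOmega^2:=\|f\|_{H^2}^2+
\int_\dbb\is{\varOmega(w)f'(w)}{f'(w)}\,dA(w)<\infty.
\]
We call $\varOmega$ \emph{superharmonic} if $\is{\varOmega(\cdot)e}e$
is superharmonic for each $e\in\ee$.

\begin{thm}\label{model}
Let $T\in\ogr\hh$ be analytic and concave, let $P$ be the orthogonal
projection onto $\ee=\ker T^*$, and let $L=(T^*T)^{-1}T^*$. Set
\[
\varOmega(w)=(1-|w|^2)\,P(I-wT^*)^{-1}\triangle_T(I-\bar wT)^{-1}
\big|_\ee,\qquad w\in\dbb.
\]
Then $\varOmega$ is superharmonic, and multiplication by $z$ is
completely hyperexpansive on $\dd(\varOmega)$. The map
$x\mapsto\hat x=\sum_{n\ge0}(PL^nx)z^n$ is a bijection of $\hh$ onto
$\dd(\varOmega)$ which carries $T$ to multiplication by $z$, and
\begin{equation}\label{equiv}
\Big(1-\frac\pi4\Big)\|x\|^2\le\|\hat x\|_\varOmega^2\le\|x\|^2,
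\qquad x\in\hh.
\end{equation}
\end{thm}

For $2$-isometries the second inequality in \eqref{equiv} is an
equality, and this is the formula of Richter and Olofsson. When
$\dim\ee=1$, the theorem shows that the normalized spaces with concave
shift studied in \cite{LR} are Aleman's spaces with equivalent norms.
In the given norms they form a strictly larger class
\cite[Section 3]{LR}.

We apply the model to invariant subspaces. Let $\wscr(T)$ be the
closure of the polynomials in $T$ in the weak operator topology (WOT).
Let $\AlgLat T$ be the algebra of all operators leaving invariant
every closed invariant subspace of $T$. The operator $T$ is
\emph{reflexive} if $\wscr(T)=\AlgLat T$. Isometries \cite{De} and
subnormal operators \cite{OT} are reflexive. Podder and Pradhan proved
that a completely hyperexpansive operator with $\dim\ker T^*=1$ is
reflexive, and asked whether the restriction on the kernel can be
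dropped \cite[Proposition 2.3 and Question 2.5]{PP}. It cannot, even
for $2$-isometries, but a second copy of the operator always restores
reflexivity.

\begin{thm}\label{refl}
The following assertions hold{\em:}
\begin{enumerate}
\item[(i)] a concave operator $T$ is reflexive if it is analytic or if
$\dim\ker T^*\le1$,
\item[(ii)] $T\oplus T$ is reflexive for every concave operator $T$,
\item[(iii)] there is a non-reflexive $2$-isometry $T$ with
$\dim\ker T^*=2$.
\end{enumerate}
\end{thm}

The key estimate, a two-sided inequality valid for every contraction,
is proved in Section~\ref{S3}. Theorems~\ref{main} and \ref{model} are
deduced from it in Section~\ref{S4}, together with a version of
Theorem~\ref{main} for inequalities of higher order. The first two
parts of Theorem~\ref{refl} are proved in Section~\ref{S5}.
Section~\ref{S6}, which can be read on its own, contains the
counterexample.

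\section{Prerequisites}\label{S2}
We write $m$ for normalized arc length on the unit circle $\tbb$ when
it occurs as a measure. We use the following known results.

\begin{enumerate}
\item[(A)] \cite[Lemma 1 and Theorem 1]{R88}, \cite[Theorem 3.6]{Sh01}.
A concave operator is expansive and is the orthogonal sum of a unitary
operator and an analytic operator. If $T\in\ogr\hh$ is analytic and
concave, then the spaces $T^n(\ker T^*)$, $n\ge0$, span a dense
subspace of $\hh$.
\item[(B)] \cite[Theorem 3.1]{Ag}. An operator $C$ is a subnormal
contraction if and only if $\bscr_j(C)\ge0$ for all $j\ge1$.
\item[(C)] \cite[Theorem 1.1]{Sh02}, \cite[Corollary 5.3]{DH}. If
$\omega$ is a nonnegative scalar superharmonic function on $\dbb$,
then $\dd(\omega)$ has a complete Nevanlinna--Pick kernel.
Consequently, every weak-$*$ continuous linear functional on its
multiplier algebra has the form $\varphi\mapsto\is{\varphi f}g$ with
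$f,g\in\dd(\omega)$.
\end{enumerate}
A concave operator satisfies $\|T^n\|^2\le1+n\|\triangle_T\|$, so its
spectral radius is at most $1$.

Let $T\in\ogr\hh$ be expansive. Put $\triangle=\triangle_T$, and
define $\ee$, $P$ and $L$ as in Theorem~\ref{model}. Then $LT=I$ and
$P=I-TL$, whence
$\|x\|^2=\|Px\|^2+\|Lx\|^2+\|\triangle^{1/2}Lx\|^2$. Thus $L$ is a
contraction, and iteration gives
\begin{equation}\label{iter}
\|x\|^2=\sum_{n\ge0}\|PL^nx\|^2+\sum_{n\ge1}\|\triangle^{1/2}L^nx\|^2
+\lim_{n\to\infty}\|L^nx\|^2
\end{equation}
(cf.\ \cite{R88}). Let $\kk$ be the closure of $\triangle^{1/2}\hh$.
If $T^*\triangle T\le c\triangle$ for some $c>0$, then there is a
unique $C\in\ogr\kk$ with $C\triangle^{1/2}=\triangle^{1/2}T$, and
\begin{equation}\label{shift}
\is{\bscr_{j+1}(T)x}x=
-\is{\bscr_j(C)\triangle^{1/2}x}{\triangle^{1/2}x},
\qquad x\in\hh,\ j\ge0.
\end{equation}
If $T$ is concave, then $C$ exists and is a contraction.

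Suppose now that $T$ is analytic and concave. By (A), $L^n\to0$
strongly, so the limit in \eqref{iter} vanishes and the map
$x\mapsto\hat x$ is injective. We identify $x$ with $\hat x$. Then
$\hh$ is contractively contained in $H^2(\ee)$, $\ee$ is the space of
constant functions, and the $\ee$-valued polynomials are dense in
$\hh$. The operator $T$ is multiplication by $z$, and $L$ is the
backward shift $f\mapsto(f-f(0))/z$. We use the letter $L$ for the
backward shift on scalar functions as well. Formula \eqref{iter}
becomes
\begin{equation}\label{norm}
\|x\|^2=\|x\|_{H^2}^2+\|G_x\|_{H^2}^2,\qquad
G_x(z):=\sum_{n\ge1}z^{n-1}\triangle^{1/2}L^nx.
\end{equation}

\section{A Littlewood--Paley inequality for contractions}\label{S3}
We begin with an inequality of Hilbert type. What matters for us is
that its constant is smaller than $1$.

\begin{lem}\label{hilb}
If $F(1),F(2),\dots$ are vectors in a Hilbert space, all but finitely
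many of them zero, and $v\ge0$, then
\[
0\le\sum_{a,a'\ge1}\frac{aa'}{a+a'+v}\is{F(a)}{F(a')}
\le\frac\pi4\sum_{a\ge1}\Big\|\sum_{a'\ge a}F(a')\Big\|^2.
\]
\end{lem}

\begin{proof}
The middle expression equals
$\int_0^\infty e^{-vy}\|\sum_aae^{-ay}F(a)\|^2dy$. It is therefore
nonnegative, and we may assume that $v=0$. Set $G(t)=\sum_{a>t}F(a)$
for $t>0$, so that the sum on the right is $\int_0^\infty\|G(t)\|^2dt$.
Let $\kappa(s,t)=2st(s+t)^{-3}$. Since
$aa'/(a+a')=\int_0^a\int_0^{a'}\kappa(s,t)\,dt\,ds$, the middle
expression equals
\[
\int_0^\infty\!\!\int_0^\infty\kappa(s,t)\is{G(s)}{G(t)}\,dt\,ds
\le\int_0^\infty\|G(s)\|^2
\int_0^\infty\kappa(s,t)\sqrt{s/t}\,dt\,ds.
\]
Here we used the symmetry of $\kappa$ and the estimate
$2\|G(s)\|\|G(t)\|\le\sqrt{s/t}\,\|G(s)\|^2+\sqrt{t/s}\,\|G(t)\|^2$.
The inner integral is
$2\int_0^\infty\tau^{1/2}(1+\tau)^{-3}d\tau=\pi/4$.
\end{proof}

\begin{thm}\label{LP}
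Let $C\in\ogr\kk$ be a contraction and let $J\in\ogr{\ee,\kk}$. For an
$\ee$-valued polynomial $f=\sum_nf_nz^n$ put
\begin{align*}
\mathsf N(f)&=\sum_{n\ge1}\Big\|\sum_{i\ge0}C^iJf_{n+i}\Big\|^2,\\
\mathsf I(f)&=\int_\dbb(1-|w|^2)\,\|(I-\bar wC)^{-1}Jf'(w)\|^2\,dA(w).
\end{align*}
Then the following assertions hold{\em:}
\begin{enumerate}
\item[(i)] $(1-\pi/4)\,\mathsf N(f)\le\mathsf I(f)\le\mathsf N(f)$,
\item[(ii)] $\sum_{j=0}^m(-1)^j\binom mj\mathsf I(z^jf)\le0$ for every
$m\ge1$,
\item[(iii)] the function
$w\mapsto(1-|w|^2)\|(I-\bar wC)^{-1}y\|^2$ is superharmonic on $\dbb$
for every $y\in\kk$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D=(I-C^*C)^{1/2}$. Expanding in power series and integrating in
polar coordinates, we get
\begin{equation}\label{ser}
\mathsf I(f)=\sum\frac{nn'\,\is{C^jJf_n}{C^{j'}Jf_{n'}}}
{(n+j')(n+j'+1)},
\end{equation}
where the sum is over $n,n'\ge1$ and $j,j'\ge0$ with $n-j=n'-j'$.
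Since $f$ is a polynomial, this series has a convergent majorant
independent of the contraction $C$. Hence $\mathsf I(f)$, like
$\mathsf N(f)$, is the limit as $r\uparrow1$ of the corresponding
quantity for $rC$. In the proofs of (i) and (ii) we may therefore
assume that $\|C\|<1$. All series below then converge absolutely, and
\begin{equation}\label{def}
\is y{y'}=\sum_{l\ge1}\is{DC^{l-1}y}{DC^{l-1}y'},\qquad y,y'\in\kk.
\end{equation}

Put $b_k=DC^{k-1}J$ for $k\ge1$. Insert \eqref{def} into \eqref{ser},
and set $k=l+j$ and $k'=l+j'$. Then $n-k=n'-k'$. Write
$s=n+k'=n'+k$. The coefficient of $\is{b_kf_n}{b_{k'}f_{n'}}$ is
\[
\sum_{l=1}^{\min(k,k')}\frac{nn'}{(s-l)(s-l+1)}
=nn'\Big(\frac1{\max(n,n')}-\frac1s\Big)
=\frac{\min(n,n')\min(k,k')}s.
\]
Thus
\begin{equation}\label{coef}
\mathsf I(f)=\sum\frac{\min(n,n')\min(k,k')}s\,
\is{b_kf_n}{b_{k'}f_{n'}},
\end{equation}
where the sum is over $n,n'\ge0$ and $k,k'\ge1$ with $n-k=n'-k'$.

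(i) Parametrize the pairs $(n,k)$ of positive integers by
$u=n-k\in\mathbb Z$ and $a=\min(n,k)\ge1$, and write $F_u(a)=b_kf_n$.
By \eqref{def},
\[
\mathsf N(f)=\sum_{n,k\ge1}\Big\|\sum_{i\ge0}b_{k+i}f_{n+i}\Big\|^2
=\sum_u\sum_{a\ge1}\Big\|\sum_{a'\ge a}F_u(a')\Big\|^2.
\]
So the coefficient of $\is{F_u(a)}{F_u(a')}$ in $\mathsf N(f)$ is
$\min(a,a')$. By \eqref{coef}, its coefficient in $\mathsf I(f)$ is
\[
\frac{\min(a,a')\big(\min(a,a')+|u|\big)}{a+a'+|u|}
=\min(a,a')-\frac{aa'}{a+a'+|u|}.
\]
Consequently,
\[
\mathsf N(f)-\mathsf I(f)=\sum_u\sum_{a,a'\ge1}\frac{aa'}{a+a'+|u|}
\is{F_u(a)}{F_u(a')},
\]
and (i) follows by applying Lemma~\ref{hilb} for each $u$.

(ii) Replacing $f$ by $zf$ in \eqref{coef} increases $\min(n,n')$ and
$s$ by $1$. Since $s-\min(n,n')=\max(k,k')$, the coefficient of
$\is{b_kf_n}{b_{k'}f_{n'}}$ in $\mathsf I(zf)-\mathsf I(f)$ is
$kk'/(s(s+1))$. Integration in polar coordinates now shows that
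\[
\mathsf I(zf)-\mathsf I(f)=\int_\dbb(1-|w|^2)\|B(w)f(w)\|^2dA(w),
\qquad B(w):=\sum_{k\ge1}k\bar w^{k-1}b_k.
\]
Hence the sum in (ii) equals
$-\int_\dbb(1-|w|^2)^m\|B(w)f(w)\|^2dA(w)$.

(iii) Let $C$ be any contraction, and put $h(w)=(I-\bar wC)^{-1}y$.
Then
\begin{align*}
(1-|w|^2)\|h(w)\|^2
&=\|h(w)\|^2-\|\bar wCh(w)\|^2-\|\bar wDh(w)\|^2\\
&=\operatorname{Re}\is{(I+\bar wC)h(w)}y-\|\bar wDh(w)\|^2.
\end{align*}
Since $h$ is antiholomorphic, the first term on the right is harmonic
and $\|\bar wDh(w)\|^2$ is subharmonic.
\end{proof}

\section{Proofs of the similarity theorems and first consequences}
\label{S4}

\begin{proof}[Proof of Theorem~\ref{model}]
Apply Theorem~\ref{LP} to the contraction $C$ of Section~\ref{S2} and
to $J=\triangle^{1/2}|_\ee$. We have
\[
\is{\varOmega(w)e}e=(1-|w|^2)\|(I-\bar wC)^{-1}Je\|^2,\qquad e\in\ee,
\]
so $\varOmega$ is superharmonic. If $f$ is a polynomial, then
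$\triangle^{1/2}L^nf=\sum_iC^iJf_{n+i}$. Thus, by \eqref{norm},
\[
\|f\|^2=\|f\|_{H^2}^2+\mathsf N(f),\qquad
\|f\|_\varOmega^2=\|f\|_{H^2}^2+\mathsf I(f).
\]
Theorem~\ref{LP}(i) gives \eqref{equiv} for polynomials. They are
dense in $\hh$, the space $\dd(\varOmega)$ is complete, and
convergence in either space implies pointwise convergence. Hence
$\hh\subseteq\dd(\varOmega)$ and \eqref{equiv} holds on $\hh$. By
Theorem~\ref{LP}(ii) and density, $T$ is completely hyperexpansive in
the norm $\|\cdot\|_\varOmega$.

It remains to show that each $f\in\dd(\varOmega)$ belongs to $\hh$.
Note that the integral $\mathsf I(f)$ is finite. For $0<r<1$, let
$\mathsf N_r$ and $\mathsf I_r$ be the forms associated with $rC$ and
$J$. They are bounded on $H^2(\ee)$, so Theorem~\ref{LP}(i) holds for
them on the whole of this space. The operator
\[
(I-r\bar wC)^{-1}(I-\bar wC)=I-(1-r)\bar wC(I-r\bar wC)^{-1}
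\]
has norm at most $2$, whence $\mathsf I_r(f)\le4\,\mathsf I(f)$. The
function $f(rz)=\sum_nr^nT^nf_n$ lies in $\hh$, and \eqref{norm} yields
\[
\|f(rz)\|^2\le\|f\|_{H^2}^2+\mathsf N_r(f)
\le\|f\|_{H^2}^2+\frac4{1-\pi/4}\,\mathsf I(f).
\]
So $f(rz)$ has a weak cluster point in $\hh$ as $r\uparrow1$. By
pointwise convergence this cluster point is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be concave, and decompose it as in (A). Keep the norm on the
unitary summand, and use $\|\cdot\|_\varOmega$ on the analytic one.
The new norm has the form $\|Sx\|$ with $S\ge0$ and
$(1-\pi/4)I\le S^2\le I$, and $STS^{-1}$ is completely hyperexpansive.
This proves the ``moreover'' part and (i)$\Rightarrow$(ii).

(iii)$\Rightarrow$(i) The block operator in (iii) is concave by
\cite[Theorem 9.2(ii)]{CJJS}, and hence so are its parts.

(ii)$\Rightarrow$(iii) This is a standard type of construction (cf.\
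\cite{AS,BS}). We may assume that $T$ is completely hyperexpansive. By
\eqref{shift} and (B), $C$ extends to a normal contraction $Q$ on a
nonzero space $\hh_2\supseteq\kk$. Take $\delta>0$ with
$\delta^2\ge\|\triangle\|$, and set
\[
Y=\delta^{-1}\triangle^{1/2}\in\ogr{\hh,\hh_2},\quad
Z=(I-Y^*Y)^{1/2},\quad R=\big((1+\delta^2)I-Q^*Q\big)^{1/2}.
\]
Since $QY=YT$, we have
\[
\|ZTx\|^2=\|x\|^2+\delta^2\|Yx\|^2-\|QYx\|^2=\|Zx\|^2+\|RYx\|^2.
\]
Let $\hh_1=\hh\oplus\ell^2$. The isometric map
$Zx\oplus RYx\mapsto ZTx$ takes its values in $\hh$, so it extends to
an isometry $W\colon\hh_1\oplus\hh_2\to\hh_1$. Put $V=W|_{\hh_1}$ and
$E=(W|_{\hh_2})R$. Then $V$ is an isometry, $V^*E=0$, and $E^*E=R^2$
commutes with $Q$. The isometry $x\mapsto Zx\oplus Yx$ intertwines $T$
with $\big[\begin{smallmatrix}V&E\\0&Q\end{smallmatrix}\big]$. Finally,
$\|Q\|\le1$ and $|Q|^2+|E|^2=(1+\delta^2)I$. By the spectral mapping
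theorem \cite[Theorem 2.1]{CJJS},
$\sigma(|Q|,|E|)\subseteq\varGamma$.
\end{proof}

\begin{rem}
We have not determined the best universal bound for
$\|S\|\|S^{-1}\|$, but it is at least $\sqrt{e/(e-1)}>1.25$. Indeed,
let $T$ be the concave weighted shift with
$\|T^ne_0\|^2=1+M\min(n,N)$, where $M>0$ and $N\ge2$. Suppose that
$\|x\|\le\|Sx\|\le\kappa\|x\|$ for all $x$ and that $STS^{-1}$ is
completely hyperexpansive. By Hausdorff's theorem, the bounded
sequence $a_n=\|ST^ne_0\|^2$ has the form
$a_n=a_0+\int_{[0,1)}(1-t^n)\,d\rho(t)$ with $\rho\ge0$. Here
$\int d\rho\le\kappa^2(1+MN)$ and $\int(1-t)\,d\rho\le\kappa^2(1+M)$.
With $\tau=1-1/N$, concavity of $1-t^N$ gives
\[
1-t^N\le(1-\tau^N-\tau^{N-1})+N\tau^{N-1}(1-t),\qquad0\le t\le1,
\]
and the first bracket is nonnegative. Integrate this inequality, use
$a_N\ge MN$, and let $M\to\infty$. We get $1\le\kappa^2(1-\tau^N)$,
and it remains to let $N\to\infty$.
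\hfill$\diamondsuit$
\end{rem}

By Theorem~\ref{model}, the norm attached to a concave operator is
determined, up to equivalence, by its values on Szeg\H{o} kernels.

\begin{cor}
Let $\hh_1,\hh_2\subseteq H^2(\ee)$ be the function spaces attached to
two analytic concave operators as in Section~{\em\ref{S2}}. Then
$\hh_1\subseteq\hh_2$ if and only if there is $c>0$ such that
\[
\|(1-\bar wz)^{-1}e\|_{\hh_2}\le c\,\|(1-\bar wz)^{-1}e\|_{\hh_1},
\qquad w\in\dbb,\ e\in\ee.
\]
\end{cor}

\begin{proof}
Necessity follows from the closed graph theorem. Let $\varOmega_1$ and
$\varOmega_2$ be the corresponding weights. By \eqref{norm},
\[
(1-|w|^2)^2\|(1-\bar wz)^{-1}e\|_{\hh_i}^2
=(1-|w|^2)\|e\|^2+|w|^2\is{\varOmega_i(w)e}e.
\]
Since $\varOmega_2$ is bounded near $0$, the stated condition gives
$\varOmega_2(w)\le c'(\varOmega_1(w)+(1-|w|^2)I)$ on $\dbb$. As
$\int_\dbb(1-|w|^2)\|f'\|^2dA\le\|f\|_{H^2}^2$, we conclude that
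$\dd(\varOmega_1)\subseteq\dd(\varOmega_2)$.
\end{proof}

Theorem~\ref{main} also extends to inequalities of higher order.
Following \cite{JJS}, call $T$ \emph{conditionally positive definite}
if every sequence $\{\|T^nx\|^2\}_{n=0}^\infty$ is conditionally
positive definite. This means that its second differences form a
Hamburger moment sequence.

\begin{cor}
Let $m\ge2$. Suppose that $(-1)^j\bscr_j(T)\ge0$ for $1\le j<m$ and
that $(-1)^m\bscr_m(T)\le0$. Then $T$ is similar to an operator
$\widetilde T$ such that $(-1)^m\bscr_j(\widetilde T)\le0$ for all
$j\ge m-1$. In particular, every expansive operator with
$\bscr_3(T)\ge0$ is similar to a conditionally positive definite
operator.
\end{cor}

\begin{proof}
The case $m=2$ is contained in Theorem~\ref{main}. We argue by
induction and let $m\ge3$. The norms $\|T^k\|$ grow at most
polynomially, so $(\sum_{k\ge0}2^{-k}\|T^kx\|^2)^{1/2}$ is an
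equivalent norm. Passing to it preserves the hypotheses and gives
$T^*\triangle T\le2\triangle$. Thus $C$ exists, and by \eqref{shift}
it satisfies the hypotheses with $m-1$ in place of $m$. Choose an
equivalent Hilbert space norm $\|\cdot\|_*$ on $\kk$ in which $C$
satisfies the conclusion. In the middle sum of \eqref{iter}, replace
$\|\cdot\|$ by $\|\cdot\|_*$. This defines an equivalent Hilbert space
norm on $\hh$. Since $PT=0$ and $LT=I$, its square increases by
$\|\triangle^{1/2}x\|_*^2$ when $x$ is replaced by $Tx$. So
\eqref{shift} holds for the new norms, which proves the first
assertion.

If $T$ is expansive and $\bscr_3(T)\ge0$, then the sequences
$\{\|\triangle^{1/2}T^nx\|^2\}_{n=0}^\infty$ are nonnegative and
concave, hence nondecreasing. Thus $\bscr_2(T)\ge0$, and the first
assertion applies with $m=3$. The second differences of
$\{\|\widetilde T^nx\|^2\}_{n=0}^\infty$ are then completely monotone,
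so they form a moment sequence.
\end{proof}

\section{Reflexivity of concave operators}\label{S5}
Until the last proof of this section, $T$ is an analytic concave
operator on $\hh\ne\{0\}$, represented as in Section~\ref{S2}. For
$x\in\hh$ define
\begin{gather*}
d\sigma_x(\zeta)=\big(\|x(\zeta)\|^2+\|G_x(\zeta)\|^2\big)\,dm(\zeta),
\qquad\zeta\in\tbb,\\
\omega_x(w)=(1-|w|^2)\|(I-\bar wC)^{-1}\triangle^{1/2}x\|^2,
\qquad w\in\dbb.
\end{gather*}
By \eqref{norm}, the measure $\sigma_x$ has mass $\|x\|^2$.

A \emph{multiplier} is a scalar function $\varphi$ on $\dbb$ with
$\varphi\hh\subseteq\hh$. Such a function is analytic, say
$\varphi=\sum_n\varphi_nz^n$. The operator $M_\varphi$ of
multiplication by $\varphi$ is bounded, and
$\|\varphi\|_\infty\le\|M_\varphi\|$.

\begin{lem}\label{prod}
Let $\varphi$ be a multiplier and let $x\in\hh$. Then each $L^n\varphi$
is a multiplier, and the sequence $y=\{y_n\}_{n=1}^\infty$ given by
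$y_n=\triangle^{1/2}((L^n\varphi)x)$ satisfies
\begin{equation}\label{pr1}
\big|\,\|\varphi x\|-\|y\|_{\ell^2}\big|
\le\Big(\int_\tbb|\varphi|^2d\sigma_x\Big)^{1/2}.
\end{equation}
Moreover, for every scalar polynomial $p$,
\begin{align}
\|px\|^2&\le2\int_\tbb|p|^2d\sigma_x+10\int_\dbb|p'|^2\omega_x\,dA,
\label{up}\\
\int_\dbb|p'|^2\omega_x\,dA&\le2\int_\tbb|p|^2d\sigma_x+2\|px\|^2.
\label{low}
\end{align}
\end{lem}

\begin{proof}
The identity $L(\varphi x)=(L\varphi)x+\varphi_0Lx$ shows that
$L\varphi$ is a multiplier. By induction,
\[
L^n(\varphi x)=(L^n\varphi)x+\sum_{k=0}^{n-1}\varphi_kL^{n-k}x.
\]
Hence $G_{\varphi x}=\varphi G_x+\sum_{n\ge1}y_nz^{n-1}$. Now
\eqref{pr1} follows from \eqref{norm} and the triangle inequality in
$H^2(\ee)\oplus H^2(\kk)$. If $\varphi=p$, then
$\|y\|_{\ell^2}^2=\mathsf N(p)$, where $\mathsf N$ is formed with $C$
and the operator $\cbb\ni\lambda\mapsto\lambda\triangle^{1/2}x$. Thus
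\eqref{up} and \eqref{low} follow from \eqref{pr1} and
Theorem~\ref{LP}(i).
\end{proof}

When $\dim\ee=1$, approximation of multipliers by polynomials is known;
see \cite[Lemma 5.4]{RS} for $2$-isometries and \cite{LR} for concave
operators. The recursion \eqref{rec} below also appears in \cite{LR}.

\begin{pro}\label{anal}
Every analytic concave operator is reflexive.
\end{pro}

\begin{proof}
Let $A\in\AlgLat T$. For $w\in\dbb$ and $e\in\ee$, the vector
representing the functional $x\mapsto\is{x(w)}e$ lies in
$\ker(T^*-\bar wI)$. Every line in this kernel is invariant for $A^*$,
so $A^*$ is scalar on it. Therefore $A=M_\varphi$ for a multiplier
$\varphi$.

For $0<r<1$ put $\psi_r(z)=\varphi(rz)$. Then
$M_{\psi_r}=\sum_nr^n\varphi_nT^n\in\wscr(T)$. Fix $x\in\hh$, and let
$y$ and $y^{(r)}$ be the sequences that Lemma~\ref{prod} associates
with $\varphi$ and $\psi_r$. By \eqref{pr1},
$\|y\|_{\ell^2}\le2\|A\|\|x\|$. Since
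$L^n\varphi=\varphi_n+zL^{n+1}\varphi$, we have
\begin{equation}\label{rec}
\varphi_n\triangle^{1/2}x=y_n-Cy_{n+1},\qquad n\ge1.
\end{equation}
Consequently,
\[
y_n^{(r)}=\sum_{k\ge0}r^{n+k}\varphi_{n+k}C^k\triangle^{1/2}x
=r^ny_n-(1-r)\sum_{k\ge1}r^{n+k-1}C^ky_{n+k}.
\]
By Minkowski's inequality,
$\|y^{(r)}\|_{\ell^2}\le2\|y\|_{\ell^2}$. Using \eqref{pr1} again, we
get $\|M_{\psi_r}\|\le5\|A\|$. As $\psi_rx\to\varphi x$ pointwise when
$r\uparrow1$, it follows that $M_{\psi_r}\to A$ in the WOT. Hence
$A\in\wscr(T)$.
\end{proof}

The next result depends on the fact that Theorem~\ref{LP} replaces the
form $\mathsf N$ by an integral with a pointwise weight.

\begin{pro}\label{two}
If $T$ is analytic and concave, then every WOT-continuous linear
functional $\varLambda$ on $\wscr(T)$ has the form
$\varLambda(A)=\is{Af_1}{g_1}+\is{Af_2}{g_2}$ with
$f_1,f_2,g_1,g_2\in\hh$.
\end{pro}

\begin{proof}
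It suffices to obtain the formula for $A=p(T)$, where $p$ is a
polynomial. Orthogonal sums of copies of $T$ are analytic and concave,
so the above notation and Lemma~\ref{prod} apply to tuples of vectors.
Write $\varLambda(p(T))=\is{px}y$ with $x=(x_1,\dots,x_n)$ and $y$ in
$\hh^n$. Note that $\omega_x=\sum_i\omega_{x_i}$. By \eqref{up} and
the Riesz representation theorem, there are $g\in L^2(\sigma_x)$ and
$h\in L^2(\omega_xdA)$ such that
\begin{equation}\label{riesz}
\varLambda(p(T))=\int_\tbb pg\,d\sigma_x+\int_\dbb p'h\,\omega_x\,dA.
\end{equation}

We claim that there are $v\in\hh\oplus\hh$, $v\neq0$, and $c>0$ such
that, for all $p$,
\begin{equation}\label{pair}
\Big|\int_\dbb p'h\,\omega_x\,dA\Big|^2
\le c\int_\dbb|p'|^2\omega_v\,dA.
\end{equation}
This is trivial if $\omega_x\equiv0$. Otherwise $\omega_x>0$
everywhere. In that case put $v=(\sum_i\xi_ix_i,\sum_i\eta_ix_i)$,
where the $\xi_i$ and $\eta_i$ are independent standard complex
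Gaussian variables. For fixed $w$, the map
$\xi\mapsto\omega_{\sum\xi_ix_i}(w)$ is a nonnegative Hermitian form
on $\cbb^n$ with trace $\omega_x(w)$. Diagonalizing it, we see that
$\omega_v(w)/\omega_x(w)$ is a convex combination of random variables
with density $te^{-t}$ on $(0,\infty)$. The reciprocal of each of them
has mean $1$. By convexity of $1/t$,
$\mathbb E\,(\omega_x(w)/\omega_v(w))\le1$. Thus
\[
\mathbb E\int_\dbb|h|^2\frac{\omega_x^2}{\omega_v}\,dA
\le\int_\dbb|h|^2\omega_x\,dA<\infty.
\]
Fix a value of $v$ for which $\omega_v>0$ and the integral on the left
is finite. Then \eqref{pair} follows from the Cauchy--Schwarz
inequality.

Let $\mathcal M$ be the cyclic subspace of $T\oplus T$ generated by
$v$. Combining \eqref{riesz}, \eqref{pair} and \eqref{low}, and using
the Riesz theorem once more, we find $v'\in\mathcal M$ and
$g_0\in L^1(m)$ such that
\[
\varLambda(p(T))=\is{pv}{v'}+\int_\tbb pg_0\,dm.
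\]
The restriction $R$ of $T\oplus T$ to $\mathcal M$ is cyclic, analytic
and concave, so $\dim\ker R^*=1$. By Theorem~\ref{model}, there are a
scalar superharmonic weight $\omega$ and an invertible operator
$X\colon\mathcal M\to\dd(\omega)$ with $XR=M_zX$. Consider the
functional
\[
\varphi\longmapsto\is{X^{-1}M_\varphi Xv}{v'}+\int_\tbb\varphi g_0\,dm
\]
on the multiplier algebra of $\dd(\omega)$. Poisson kernels span a
dense subspace of $L^1(m)$, and
$\|\varphi\|_\infty\le\|M_\varphi\|$. So the second term is a norm
limit of linear combinations of evaluations at points of $\dbb$.
Therefore the functional is weak-$*$ continuous, and by (C) it equals
$\is{\varphi f}{\tilde f}$ for some $f,\tilde f\in\dd(\omega)$. Hence
$\varLambda(p(T))=\is{p(R)X^{-1}f}{X^*\tilde f}$. Both $X^{-1}f$ and
$X^*\tilde f$ lie in $\hh\oplus\hh$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refl}{\em(i)} and {\em(ii)}]
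(i) The analytic case is Proposition~\ref{anal}. If $\ker T^*=\{0\}$,
then $T$ is unitary and \cite{De} applies. If $\dim\ker T^*=1$, use
Theorem~\ref{main} and \cite[Proposition 2.3]{PP}, noting that
similarity preserves both reflexivity and $\dim\ker T^*$.

(ii) We follow the usual argument for orthogonal sums (cf.\
\cite{HN}). Write $T=U\oplus T_{\mathrm a}$ as in (A). An element of
$\AlgLat(T\oplus T)$ leaves invariant both coordinate subspaces and
the diagonal, so it has the form $A\oplus A$ with $A\in\AlgLat T$.
Then $A=A_{\mathrm u}\oplus A_{\mathrm a}$. Here $A_{\mathrm u}$
belongs to the von Neumann algebra generated by $U$, by the double
commutant theorem, and $A_{\mathrm a}\in\wscr(T_{\mathrm a})$ by
Proposition~\ref{anal}.

Let $\varLambda$ be a WOT-continuous functional annihilating
$\wscr(T)$. We must show that $\varLambda(A)=0$. On an abelian von
Neumann algebra, every WOT-continuous functional has the form
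$B\mapsto\is{Bu}{u'}$. Together with Proposition~\ref{two}, this gives
vectors $u,u',f_i,g_i$ such that
\[
\varLambda(B_{\mathrm u}\oplus B_{\mathrm a})
=\is{B_{\mathrm u}u}{u'}+\is{B_{\mathrm a}f_1}{g_1}
+\is{B_{\mathrm a}f_2}{g_2}
\]
whenever $B_{\mathrm u}\oplus B_{\mathrm a}$ is $A$ or a polynomial in
$T$. Thus $(u'\oplus g_1,0\oplus g_2)$ is orthogonal to the cyclic
subspace of $T\oplus T$ generated by $(u\oplus f_1,0\oplus f_2)$. This
subspace is invariant for $A\oplus A$, so $\varLambda(A)=0$.
\end{proof}

\section{A non-reflexive $2$-isometry}\label{S6}
We construct a $2$-isometry $T_0$ for which the functional
$p\mapsto p(1)$ is unbounded on every cyclic subspace of $T_0$, but is
bounded on some cyclic subspace of $T_0\oplus T_0$. The operator
$1\oplus T_0$ will then be non-reflexive. That a scalar summand can
destroy the reflexivity of a general operator was shown by Larson and
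Wogen \cite{LW}. Our choice of weights is guided by the estimates of
El-Fallah, Elmadani and Kellay \cite{EEK} for point evaluations in
scalar Dirichlet-type spaces. The two vectors behave differently from
one because $|w|^{-2}$ is not integrable near $0$ in the plane.

Below, $c$ and $c'$ are positive absolute constants which may change
from line to line. For $j\ge1$ set
\[
t_j=2^{-j},\qquad r_j=1-t_j,\qquad\zeta_j=e^{it_j}.
\]
If $f\in H^2(\cbb^d)$ and $\zeta\in\tbb$, there is at most one vector
$f(\zeta)$ such that $g=(f-f(\zeta))/(z-\zeta)$ lies in $H^2(\cbb^d)$.
When it exists, we put $D_\zeta(f)=\|g\|_{H^2}^2$. This is the local
Dirichlet integral of \cite{RS}. The estimate
$\|g(r)\|^2\le\|g\|_{H^2}^2/(1-r^2)$ gives
\begin{equation}\label{pt}
\|f(r)-f(\zeta_j)\|^2\le8t_jD_{\zeta_j}(f),\qquad
r\in\{r_j,r_{j+1}\}.
\end{equation}

We now define the weights. For $k\ge1$ put $n=n_k=2^{k^2}$. Let
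$\mathcal L_k$ be the list of the $2(4n+1)^2$ linear forms
\[
\xi\mapsto\xi_1-w\xi_2\quad\text{and}\quad\xi\mapsto\xi_2-w\xi_1,
\qquad\xi=(\xi_1,\xi_2)\in\cbb^2,
\]
where $w$ runs over the grid of points $(\alpha+i\beta)/n$ with
$\alpha,\beta\in\mathbb Z$ and $|\alpha|,|\beta|\le2n$. Divide the
positive integers into consecutive intervals, called \emph{stages}.
Stage $k$ consists of $n^4$ consecutive \emph{sweeps}. Each sweep
consists of consecutive \emph{blocks} of length $3n$, one for each
$\ell\in\mathcal L_k$. Thus a sweep has length at most $150n^3$, and
the length $l_k$ of stage $k$ satisfies $96n^7\le l_k\le150n^7$. If
$j$ lies in stage $k$, in a block labelled by $\ell$, put
\[
a_j=\frac1{k^2l_k},\qquad
W_j=a_j^{-1}\big(\ell^*\ell+n^{-2}I\big)\in\ogr{\cbb^2}.
\]
Then
\begin{equation}\label{wts}
\sum_ja_j<\infty,\qquad\tr W_j\ge a_j^{-1},\qquad
\|W_j\|\le10a_j^{-1},\qquad a_j^{-1}\le cj^5.
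\end{equation}
For the last estimate, note that if $k\ge2$, then $j>n_{k-1}^7$ and
$a_j^{-1}\le150n_k^8\le150n_{k-1}^{32}$.

Let $\hh_0$ be the space of all $f\in H^2(\cbb^2)$ such that
$f(\zeta_j)$ exists for every $j$ and
\[
\|f\|^2:=\|f\|_{H^2}^2+\sum_ja_j\|f(\zeta_j)\|^2
+\sum_jt_jD_{\zeta_j}(W_j^{1/2}f)<\infty.
\]
It is a Hilbert space, because the relations
$f-f(\zeta_j)=(z-\zeta_j)g_j$ pass to limits, and it contains the
constants. Since $D_\zeta(zf)=D_\zeta(f)+\|f(\zeta)\|^2$, we have
\begin{equation}\label{2iso}
\|zf\|^2-\|f\|^2=\sum_jt_j\is{W_jf(\zeta_j)}{f(\zeta_j)}.
\end{equation}
By \eqref{wts}, $t_j\|W_j\|\le ca_j$, so multiplication by $z$ is a
bounded operator $T_0$ on $\hh_0$. The right side of \eqref{2iso} does
not change when $f$ is replaced by $zf$. Hence $T_0$ is a
$2$-isometry. If $f\in\hh_0$ and $f(0)=0$, then $f/z$ has the value
$\bar\zeta_jf(\zeta_j)$ at $\zeta_j$, and the corresponding quotient
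is $Lg_j$. So $f/z\in\hh_0$, and therefore $\dim\ker T_0^*=2$.

\begin{lem}\label{bdd}
If $e_1,e_2$ is the standard basis of $\cbb^2$, then
$|p(1)|^2\le c(\|pe_1\|^2+\|pe_2\|^2)$ for every scalar polynomial $p$.
\end{lem}

\begin{proof}
By \eqref{wts},
$\|pe_1\|^2+\|pe_2\|^2\ge\|p\|_{H^2}^2
+\sum_ja_j^{-1}t_jD_{\zeta_j}(p)$. By \eqref{pt},
\[
|p(1)|\le|p(r_1)|+\sum_j|p(r_{j+1})-p(r_j)|
\le c\|p\|_{H^2}+c\sum_j\big(t_jD_{\zeta_j}(p)\big)^{1/2}.
\]
Apply the Cauchy--Schwarz inequality and use $\sum_ja_j<\infty$.
\end{proof}

\begin{lem}\label{div}
Let $f\in\hh_0$ with $\|f\|\le1$. Put $x_i=f(\zeta_i)$ and
\[
\gamma_j=1+\sum_{i\ge1}2^{-|i-j|}\is{W_ix_i}{x_i}.
\]
Then each $\gamma_j$ is finite and $\sum_j\gamma_j^{-1}=\infty$.
\end{lem}

\begin{proof}
Since $a_i\|x_i\|^2\le1$, we infer from \eqref{wts} that
\begin{equation}\label{crude}
\is{W_ix_i}{x_i}\le10a_i^{-2}\le ci^{10}.
\end{equation}
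So $\gamma_j$ is finite. Fix a sweep $\varSigma$ in stage $k$. Write
$n=n_k$, and let $a$ be the common value of the $a_j$ on this stage.
Let $\xi=\xi_\varSigma$ be a vector of the least norm among the $x_i$,
$i\in\varSigma$.

{\sc Step 1.} \emph{The vectors $x_i$, $i\in\varSigma$, are close to
$\xi$.} On $\varSigma$ we have $W_j\ge a^{-1}n^{-2}I$, so
$\sum_{j\in\varSigma}t_jD_{\zeta_j}(f)\le an^2$. Compare both $x_j$
and $x_{j+1}$ with $f(r_{j+1})$ by means of \eqref{pt}. Summing over
$j$ and using the Cauchy--Schwarz inequality, we get
\[
\|x_i-\xi\|^2\le32\cdot150n^3\cdot an^2\le50n^{-2},
\qquad i\in\varSigma.
\]

{\sc Step 2.} \emph{If $j$ lies in the middle third of the block of
$\varSigma$ labelled by $\ell$, then}
\begin{equation}\label{mid}
\gamma_j\le ca^{-1}\big(|\ell(\xi)|^2+n^{-2}(1+\|\xi\|^2)\big).
\end{equation}
Indeed, the indices $i$ with $|i-j|\le n$ lie in the same block. For
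them, Step~1 and $\|\ell\|\le3$ show that $\is{W_ix_i}{x_i}$ is at
most the right side of \eqref{mid}. Since $j\le150n^8$, estimate
\eqref{crude} shows that the remaining indices contribute at most
$cn^{80}2^{-n/2}\le c'$. Finally, $1\le a^{-1}n^{-2}$.

{\sc Step 3.} \emph{We have}
\begin{equation}\label{log}
\sum_{\ell\in\mathcal L_k}\frac1{|\ell(\xi)|^2+n^{-2}(1+\|\xi\|^2)}
\ge\frac{n^2\log n}{8(1+\|\xi\|^2)}.
\end{equation}
By symmetry we may assume that $\xi_1=w_0\xi_2$ with $|w_0|\le1$, so
that $|\xi_1-w\xi_2|\le|w-w_0|\,\|\xi\|$. Choose a grid point $w_1$
with both coordinates in $[-1,1]$ and $|w_1-w_0|\le1/n$. For integers
$1\le\alpha,\beta\le n$, the point $w=w_1+(\alpha+i\beta)/n$ belongs
to the grid, and $|w-w_0|^2+n^{-2}\le4(\alpha^2+\beta^2)/n^2$. Now
\eqref{log} follows from
$\sum_{\alpha,\beta=1}^n(\alpha^2+\beta^2)^{-1}\ge\frac12\log n$.

{\sc Step 4.} Put $m_\varSigma=\sum_{j\in\varSigma}a_j\le150an^3$, and
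let $k_\varSigma=k$ be the number of the stage containing $\varSigma$.
Each middle third has $n$ elements, and $\log n=k^2\log2$. So
\eqref{mid} and \eqref{log} give
\[
\sum_{j\in\varSigma}\gamma_j^{-1}
\ge c'\frac{m_\varSigma k_\varSigma^2}{1+\|\xi_\varSigma\|^2}.
\]
By the choice of $\xi_\varSigma$,
$\sum_\varSigma m_\varSigma(1+\|\xi_\varSigma\|^2)
\le\sum_ja_j(1+\|x_j\|^2)<\infty$. On the other hand,
$\sum_\varSigma m_\varSigma k_\varSigma=\sum_kk^{-1}=\infty$. By the
Cauchy--Schwarz inequality,
$\sum_\varSigma m_\varSigma k_\varSigma^2/(1+\|\xi_\varSigma\|^2)
=\infty$, which completes the proof.
\end{proof}

\begin{lem}\label{peak}
For every $f\in\hh_0$ there are functions $p_N$, $N\ge1$, each
analytic in a neighbourhood of $\bar\dbb$, such that $p_N(1)=1$ and
$\|p_Nf\|\to0$.
\end{lem}

\begin{proof}
We may assume that $\|f\|\le1$, and we keep the notation of
Lemma~\ref{div}. Choose $N'\ge N$ such that
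$s:=\sum_{j=N}^{N'}\gamma_j^{-1}\ge N$, and put
\[
p_N=\sum_{j=N}^{N'}\alpha_jh_j,\qquad
\alpha_j=\frac1{s\gamma_j},\qquad h_j(z)=\frac{t_j}{1-r_jz}.
\]
Then $p_N(1)=1$. On $\bar\dbb$ we have
$|h_j(z)|\le\min(1,2t_j/|1-z|)$. Hence $|p_N|\le1$ there, and
$p_N\to0$ pointwise on $\bar\dbb\setminus\{1\}$.

For $\zeta\in\tbb$,
\[
\frac{p_N(z)-p_N(\zeta)}{z-\zeta}
=\sum_j\frac{\alpha_jr_jh_j(\zeta)}{1-r_jz}.
\]
The Gram matrix in $H^2$ of the functions $t_j^{1/2}/(1-r_jz)$ has
nonnegative entries bounded by $2^{-|j-j'|/2}$, so it is a bounded
operator on $\ell^2$. Therefore
$D_\zeta(p_N)\le c\sum_j\alpha_j^2|h_j(\zeta)|^2/t_j$. Since
$|h_j(\zeta_i)|\le\min(1,4t_j/t_i)$, we obtain
$t_iD_{\zeta_i}(p_N)\le c\sum_j\alpha_j^22^{-|i-j|}$. Thus
\begin{equation}\label{en}
\sum_it_iD_{\zeta_i}(p_N)\is{W_ix_i}{x_i}
\le c\sum_j\alpha_j^2\gamma_j=\frac cs\le\frac cN.
\end{equation}
With $g_i=(f-x_i)/(z-\zeta_i)$, we have
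\[
\frac{p_Nf-p_N(\zeta_i)x_i}{z-\zeta_i}
=p_Ng_i+\frac{p_N-p_N(\zeta_i)}{z-\zeta_i}\,x_i.
\]
Together with \eqref{en}, this yields
\[
\|p_Nf\|^2\le\|p_Nf\|_{H^2}^2+\sum_ia_i|p_N(\zeta_i)|^2\|x_i\|^2
+2\sum_it_i\|p_NW_i^{1/2}g_i\|_{H^2}^2+\frac cN.
\]
The right side tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{refl}{\em(iii)}]
The operator $T=1\oplus T_0$ on $\cbb\oplus\hh_0$ is a $2$-isometry
with $\dim\ker T^*=2$. Let $A=1\oplus0$. Given
$\lambda\oplus f\in\cbb\oplus\hh_0$, take $p_N$ as in
Lemma~\ref{peak}. The spectral radius of $T$ is $1$, so each $p_N(T)$
is a norm limit of polynomials in $T$. Moreover,
\[
p_N(T)(\lambda\oplus f)=\lambda\oplus p_Nf\longrightarrow
A(\lambda\oplus f).
\]
Hence $A\in\AlgLat T$. Suppose that $A\in\wscr(T)$. By convexity,
there is a net of polynomials $q_\iota$ such that $q_\iota(T)\to A$
strongly. Then $q_\iota(1)\to1$, while $q_\iota e_1\to0$ and
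$q_\iota e_2\to0$. This contradicts Lemma~\ref{bdd}, so $T$ is not
reflexive.
\end{proof}

\begin{rem}
By Lemma~\ref{bdd}, the functional $p(T_0)\mapsto p(1)$ extends to a
WOT-continuous functional on $\wscr(T_0)$. By Lemma~\ref{peak}, it is
not of the form $A\mapsto\is{Af}g$. Thus the number of terms in
Proposition~\ref{two} cannot be reduced to one.
\hfill$\diamondsuit$
\end{rem}

\end{document}
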